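\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Vtw}{V_{\mathrm{tw}}}
\newcommand{\Vg}{V_{\mathrm{genus}}}
\newcommand{\Fg}{\mathcal{F}_{\mathrm{genus}}}
\newcommand{\fun}[1]{f_{\mathrm{#1}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Color refinement shows that unbreakable\\ minor-free graphs are almost rigid}
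\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$(q,k)$-unbreakable} if no separation of order at most $k$ has more than $q$ vertices on both sides. Lokshtanov, Pilipczuk, Pilipczuk, and Saurabh proved that a sufficiently unbreakable graph with an excluded minor is almost rigid: one can compute an isomorphism-invariant vertex set that has a small invariant family of labelings and whose removal leaves a graph of bounded treewidth. We give a short proof of their theorem that uses neither the Graph Minor Structure Theorem nor embeddings. The algorithm individualizes a grid minor of bounded size and runs color refinement. The analysis shows that too much remaining symmetry would create a large clique minor.
\end{abstract}

\tableofcontents

\section{Introduction}

The \textsc{Graph Isomorphism} problem can be solved in quasi-polynomial time in general~\cite{Babai}, and in polynomial time on graphs that exclude a fixed minor $H$~\cite{Ponomarenko}. Lokshtanov, Pilipczuk, Pilipczuk, and Saurabh made the degree of the latter polynomial independent of $H$. Their proof occupies two papers. One reduces the problem to highly unbreakable graphs~\cite{LPPS-main}. The other shows that such graphs are almost rigid~\cite{LPPS}, through a long comparison of their optimal near-embeddings. Neuen~\cite{Neuen} has raised the question of whether there is a simpler approach. Here we give a short proof of the rigidity theorem.

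We first recall the terminology. A \emph{separation} of a graph $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$; its \emph{order} is $|A\cap B|$. We call $G$ \emph{$(q,k)$-unbreakable} if $\min(|A|,|B|)\leq q$ for all separations $(A,B)$ of order at most $k$.

\begin{definition}[unbreakability chain]
A sequence $((q_i,k_i))_{i=0}^{\zeta}$ is an \emph{unbreakability chain} of $G$ with \emph{length} $\zeta$ and \emph{step} $f$ if $G$ is $(q_i,k_i)$-unbreakable for all $i$, and $k_i=f(q_{i-1}+k_{i-1})$ for all $i\geq 1$.
\end{definition}

\begin{theorem}[\cite{LPPS}]\label{thm:main}
There are constants $c_{\mathrm{time}},c_{\mathrm{genus}}$, computable functions $\fun{cut}$, $\fun{chain}$, $\fun{step}$, $\fun{time}$, $\fun{tw}$, $\fun{genus}$, where $\fun{step}$ is nondecreasing and $\fun{step}(x)>x$ for all $x$, and an algorithm with the following specification. Its input is a graph $H$, an $n$-vertex $H$-minor-free graph $G$, and an unbreakability chain of $G$ with length $\fun{chain}(H)$, step $\fun{step}$, and $k_0=\fun{cut}(H)$. Put $\bar q=\sum_i q_i$. In time $\fun{time}(H,\bar q)\cdot n^{c_{\mathrm{time}}}$ it outputs a partition $V(G)=\Vtw\uplus\Vg$ and a nonempty family $\Fg$ of bijections $\Vg\to\{1,\ldots,|\Vg|\}$ such that
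\begin{enumerate}[nosep]
\item the partition and the family are isomorphism-invariant;
\item $\tw(G[\Vtw])\leq\fun{tw}(H,\bar q)$; and
\item $|\Fg|\leq\fun{genus}(H,\bar q)\cdot n^{c_{\mathrm{genus}}}$.
\end{enumerate}
\end{theorem}

Invariance means that, for fixed $H$ and a fixed chain, every isomorphism between two input graphs maps the output for one to the output for the other. Our proof gives $\fun{chain}(H)=2$ and $c_{\mathrm{genus}}=1$. We keep the name $\Vg$ from~\cite{LPPS}, although no surface will appear.

We use nothing from~\cite{LPPS-main,LPPS}. In place of the Structure Theorem~\cite{GM16}, we need only the Grid Theorem and, for one counting argument, standard facts on separators and protrusions. These are stated in Section~\ref{sec:prelims}.

\paragraph{Related work.}
The closest work in method is that of Grohe, Neuen, and Wiebking~\cite{GNW}. They build clique minors by lifting trees from the quotient of a stable coloring to disjoint trees of the graph, and obtain an isomorphism test for $K_h$-minor-free graphs running in time $n^{\mathrm{polylog}(h)}$. Neuen~\cite{Neuen} used such lifts in a fixed-parameter algorithm for $K_{3,h}$-minor-free graphs. Kiefer, Ponomarenko, and Schweitzer~\cite{KPS} showed that color refinement labels a $3$-connected planar graph once three suitable vertices are individualized. We take the idea of lifting from~\cite{GNW}, but use it to make paths cross.

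Several auxiliary steps adapt known arguments. That many crosses in a grid force a clique minor is due to Robertson and Seymour~\cite{GM13}; see also~\cite{KTW}. Lemma~\ref{lem:attach} is a simple relative of the rooted grid theorem of Marx, Seymour, and Wollan~\cite{MSW}. The rerouting in Claim~\ref{cl:funnel} is in the spirit of Pym's linkage theorem~\cite{Pym}. The averaging in Claim~\ref{cl:join-small} was suggested by Schlichting's theorem on uniformly commensurable subgroups~\cite{Schlichting}.

\medskip
Section~\ref{sec:overview} outlines the proof. After the preliminaries, Sections~\ref{sec:frames}--\ref{sec:grids} analyze a single run of color refinement, and Sections~\ref{sec:seeds} and~\ref{sec:wrap} give the algorithm.

\section{Overview of the proof}\label{sec:overview}

\subsection{A single grid}

Suppose first that we are handed a large grid minor in $G$. We give each of its vertices a private color and run color refinement. We claim that the vertices that do not end up with a private color induce a graph of bounded treewidth.

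Let $Q$ be the quotient of $G$ by the color classes. Two paths of $Q$ that overlap in a segment of non-singleton classes can be lifted to \emph{disjoint} paths of $G$. In this sense, paths may cross in the non-singleton part of $Q$. If that part contains a large grid that is well linked in $Q$ to the given one, then we get many crosses, and hence a clique minor (Section~\ref{sec:grids}).

The difficulty is that $Q$ need not inherit the connectivity of $G$, because many disjoint paths of $G$ may pass through one class. So we first bound the size of the classes. A large class yields many disjoint paths that leave the given grid, all meet a common class, and return to the grid (Section~\ref{sec:classes}). By cancelling cycles in a flow, we arrange that these paths visit the classes in a common order. Looking at the first class in which each path meets another one, we again find many crosses (Section~\ref{sec:collisions}).

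\subsection{The general case}

A counting argument shows that an unbreakable graph of large treewidth with an excluded minor has a large grid minor on a bounded number of vertices of bounded degree (Section~\ref{sec:seeds}). There are only linearly many such \emph{seeds}, so we can try them all.

Different seeds may label different vertex sets, while $\Vg$ has to be invariant. We would like to take the intersection of these sets, that is, the singletons of the join of all the partitions. To control the join, we first individualize a few more vertices, so that each connected piece of the remaining symmetry misses almost all seeds. This keeps the classes of the join small, and the crossing argument applies once more (Section~\ref{sec:wrap}).

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. A \emph{model} of a graph is a family of disjoint connected \emph{branch sets} witnessing that it is a minor. A \emph{row} or \emph{column} of a grid model is the union of the corresponding branch sets. We use the Erd\H{o}s--Szekeres theorem: every sequence of $t^2$ distinct numbers has a monotone subsequence of length $t$. By Menger's theorem, in a $(q,k)$-unbreakable graph any two sets of more than $q$ vertices are joined by $k$ disjoint paths.

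\subsection{Grids, separators, and protrusions}

\begin{theorem}[Grid Theorem~\cite{GM5}]\label{thm:grid}
There is a computable nondecreasing function $\omega$ such that every graph with no $N\times N$ grid minor has treewidth at most $\omega(N)$.
\end{theorem}

The next two results are used only in Section~\ref{sec:seeds}. The first follows from Mader's linear bound on the number of edges~\cite{Mader}, which limits the number of vertices of large degree, and from recursive application of the separator theorem of Alon, Seymour, and Thomas~\cite{AST}.

\begin{theorem}[\cite{AST,Mader}]\label{thm:separator}
Given $h$ and a rational $\varepsilon>0$, one can compute $b$ such that every $n$-vertex $K_h$-minor-free graph $G$ has a set $R$ of at most $\varepsilon n$ vertices with the following properties: $R$ contains all vertices of degree more than $b$, and every component of $G-R$ has at most $b$ vertices.
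\end{theorem}

\begin{theorem}[protrusion decomposition~\cite{Kim}]\label{thm:protrusion}
There is a computable function $p(h,t)$, nondecreasing in both arguments, such that the following holds. Let $G$ be $K_h$-minor-free, let $R\subseteq V(G)$ be nonempty with $\tw(G-R)\leq t$, and put $p=p(h,t)$. Then $V(G)$ has a partition $Y_0,Y_1,\ldots,Y_\ell$ with $\max(\ell,|Y_0|)\leq p|R|$ in which every $Y_i$ with $i\geq1$ has at most $p$ neighbors and induces a graph of treewidth at most $p$.
\end{theorem}

\subsection{Equitable partitions}

A partition $\cP$ of $V(G)$ into \emph{classes} is \emph{equitable} if, for all classes $C$ and $D$, all vertices of $C$ have the same number of neighbors in $D$. Equivalently, the adjacency matrix preserves the space of functions that are constant on classes. Intersecting these spaces shows that the \emph{join} (finest common coarsening) of equitable partitions is equitable.

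Hence, for a tuple $\sigma$ of distinct vertices, there is a coarsest equitable partition $\cP_\sigma$ in which every entry of $\sigma$ forms a class by itself. \emph{Color refinement} computes $\cP_\sigma$ in polynomial time, together with a numbering of its classes that is preserved by all isomorphisms of the pair $(G,\sigma)$; see, e.g.,~\cite{BBG}.

Fix an equitable partition. A \emph{singleton} is a class of size one, and we identify it with its vertex. The \emph{quotient} $Q$ has the classes as vertices, two of them being adjacent if $G$ has an edge between them. Let $G^\circ$ and $Q^\circ$ be obtained from $G$ and $Q$ by deleting all singletons. If every class has at most $q$ vertices, then expanding the bags of a tree decomposition gives
\begin{equation}\label{eq:tw}
\tw(G^\circ)\leq q\cdot(\tw(Q^\circ)+1).
\end{equation}

For $X\subseteq V(Q)$, let $\widehat X$ be the union of the classes in $X$. If two classes are adjacent, then every vertex of one has a neighbor in the other. So every path of $Q$ has a \emph{lift}, a path of $G$ that visits the same classes in the same order, through any prescribed vertex of these classes. This gives the following.

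\begin{lemma}\label{lem:connected}
If $X$ is connected in $Q$, then every component of $G[\widehat X]$ meets every class of $X$. In particular, $G[\widehat X]$ is connected if in addition $X$ contains a singleton.
\end{lemma}

\begin{lemma}\label{lem:tw-lifts}
If $Q[X]$ has an $\ell\times\ell$ grid minor, then $\tw(G[\widehat X])\geq\ell-1$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ consist of all unions of a row and a column of the grid model. These sets are connected, they pairwise intersect, and fewer than $\ell$ classes cannot hit them all. Root a tree decomposition of $G[\widehat X]$. Among all components of all graphs $G[\widehat B]$ with $B\in\mathcal B$, choose a component $K$ such that the topmost node $z$ whose bag meets $K$ is as deep as possible. By Lemma~\ref{lem:connected}, for every $B\in\mathcal B$ some component of $G[\widehat B]$ intersects $K$. By the choice of $K$, that component meets the bag of $z$. So this bag meets at least $\ell$ classes.
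\end{proof}

\subsection{Lifting families of walks}

A \emph{step} of a walk in $Q$ is an ordered pair of consecutive classes. A family of walks, possibly with repetitions, is \emph{feasible} if it visits each class $D$ at most $|D|$ times in total. It is \emph{ordered} if there is a linear order on the classes along which all its walks strictly increase.

Any family of walks can be \emph{straightened}: view it as an integral flow, cancel directed cycles, and decompose the result into paths. We obtain an ordered family with the same multisets of first and last classes. It has no new steps and visits no class more often than before.

\begin{lemma}\label{lem:lift}
Let $\cW$ be a feasible family of $t$ walks in $Q$. Then $G$ has $t$ disjoint paths, each of which starts in a first class of $\cW$, ends in a last class of $\cW$, and moves only along steps of $\cW$.
\end{lemma}
\begin{proof}
Lift each walk at random: start at a uniformly random vertex of its first class, and always move to a uniformly random neighbor in the next class. The edges between two adjacent classes form a biregular graph, so each vertex of the lift is uniformly distributed in its class. By feasibility, the expected total number of visits to any vertex is at most $1$. Hence a set that meets all lifts of all the walks has at least $t$ vertices. Now apply Menger's theorem to the digraph on $V(G)$ whose arcs are the edges of $G$ traversed along steps of $\cW$.
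\end{proof}

\section{Frames and crosses}\label{sec:frames}

For the rest of the paper, let $h=\max(|V(H)|,2)$ and $r=h^3$. Note that $G$ is $K_h$-minor-free. This section describes the configuration from which all our clique minors will come.

\begin{definition}[frames, links, crosses]
A \emph{frame} is a model of a grid with $r$ rows and any number of columns. Its \emph{ports} are the branch sets of the first row, ordered from one end of the row to the other.

Let $\Phi$ and $\Psi$ be disjoint frames. A \emph{link} is a path avoiding both frames, together with a port of $\Phi$ adjacent to its first vertex and a port of $\Psi$ adjacent to its last vertex. A link \emph{precedes} another if it has the strictly earlier port in both frames. A \emph{cross} is a pair of disjoint links, one of which has the strictly earlier port in $\Phi$ and the strictly later port in $\Psi$. A \emph{sequence of crosses} consists of disjoint crosses in which both links of each cross precede both links of the next.
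\end{definition}

We may reverse the order of the ports of a frame. We may also cut a frame between two consecutive columns, obtaining two frames.

\begin{lemma}\label{lem:crosses}
There is no sequence of $r$ crosses between two disjoint frames $\Phi,\Psi$ in $G$.
\end{lemma}
\begin{proof}
Suppose there is one, and form $\binom h2$ successive groups of $h-1$ consecutive crosses. In each group keep both links of one cross and one link of every other cross. The $h$ kept links come in the same order in the two frames, except for one exchange of consecutive links, whose position we may choose.

Join the ports of the first group to those of the second inside $\Psi$, the ports of the second group to those of the third inside $\Phi$, and so on alternately. Each time use $h$ nested U-shaped routes, which go down a column, along one of the first $h$ rows, and up another column. The links, their ports, and the routes form $h$ disjoint connected sets, which we call wires.

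Each U-turn reverses the order of the wires, and each group exchanges two consecutive wires of our choice. An order on $h$ objects can be reversed by $\binom h2$ exchanges of consecutive objects, so we can arrange that every two wires are exchanged in some group. No wire uses the part of the first row of $\Phi$ that lies strictly between the ports of two exchanged links. Add this part to one of the two wires. The wires now form a model of $K_h$, a contradiction.
\end{proof}

Frames will be cut out of larger grids as follows.

\begin{lemma}\label{lem:attach}
Let $\Gamma$ be a model of the $N\times N$ grid in a graph $F$, where $N\geq(4g+1)(r+1)$. Suppose that $4g$ disjoint paths lead from a set $T$ to distinct columns of $\Gamma$. Then there is a frame $\Phi$ made of branch sets of $\Gamma$, and there are $g$ disjoint paths in $F-\Phi$ from $T$ to vertices of $\Gamma$, whose last vertices are adjacent to $g$ distinct ports, respectively.
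\end{lemma}
\begin{proof}
Choose the $4g$ paths with minimum total length. Then they meet only the $4g$ columns in which they end, so they avoid some $r$ consecutive columns. By symmetry, at least $2g$ of the paths end to the left of these columns. The $r$ columns form a frame $\Phi$, with the branch sets of the leftmost one as ports. In row $i$ of $\Gamma$, choose a vertex $u_i$ of the branch set just left of $\Phi$ that is adjacent to the port in that row.

Let $Y$ be any set of fewer than $g$ vertices. One of the $2g$ paths avoids $Y$ together with the column in which it ends. Some row $i$ avoids $Y$ as well. This path, column, and row connect $T$ to $u_i$ in $F-\Phi-Y$. By Menger's theorem, $F-\Phi$ has $g$ disjoint paths from $T$ to $\{u_1,\ldots,u_N\}$.
\end{proof}

\section{Colliding links}\label{sec:collisions}

We now show that links which visit the classes in a common order cannot all meet one class. This is the main step of the proof.

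\begin{lemma}\label{lem:collisions}
There is a number $m\geq r$, computable from $h$, such that the following holds for every equitable partition of $G$. Let $\Phi,\Psi$ be disjoint frames in $G$ all of whose vertices are singletons. Consider $m$ disjoint links with pairwise distinct ports, each starting in a singleton. If there is a linear order $<$ on the classes along which every link strictly increases, then no class meets all $m$ links.
\end{lemma}
\begin{proof}
Suppose that some class does. Put $\lambda(c)=9r^2(c+1)$ and define, for $i=r,r-1,\ldots,1$,
\[ n_i=7\lambda(2r+n_{i+1}+\cdots+n_r)^2,\qquad\text{and then}\qquad m=(n_1+\cdots+n_r)^2. \]
By the Erd\H{o}s--Szekeres theorem, after possibly reversing the ports of $\Psi$, we find links $P_1,\ldots,P_{\sqrt m}$, each preceding the next. No class visited by a link meets a frame, so all paths constructed below avoid the frames.

\begin{claim}\label{cl:one-cross}
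Let $J$ be an interval of at least $7\lambda^2$ indices, where $\lambda=\lambda(c)$. Let $\cO$ be a family of at most $c$ paths that avoid the frames and the links $P_j$, $j\in J$. Then there is a cross that avoids $\cO$ and uses only ports of these links.
\end{claim}
\begin{proof}
Suppose not. We consider only links with indices in $J$. For $j\in J$, let $D_j$ be the first class visited by $P_j$ that meets another link or a path of $\cO$. Let $x_j$ be the vertex of $P_j$ in $D_j$, and let $X_j$ be the union of the classes that $P_j$ visits before $D_j$. The set $X_j$ contains the singleton in which $P_j$ starts, so it is connected by Lemma~\ref{lem:connected}. Every vertex of $D_j$ has a neighbor in $X_j$. The sets $X_j$ are pairwise disjoint, and $X_j$ avoids $\cO$ and all links other than $P_j$. We make two observations.

\begin{enumerate}[label=(\alph*)]
\item\label{it:jump} \emph{If $i<l<j$, then every connected subgraph that contains $P_i\cup P_j$ and avoids $\cO$ meets $P_l$.} Otherwise $P_l$ forms a cross with a path from the start of $P_i$ to the end of $P_j$.

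\item\label{it:swap} \emph{Suppose $P_i$ meets $D_j$, where $i\neq j$, and let $Y$ be the union of the classes that $P_i$ visits before $D_j$. Then every path within $Y\cup\{x_j\}$ from the start of $P_i$ to $x_j$ meets $\cO$.} Otherwise, continue such a path along $P_j$. Take a second path from the start of $P_j$ through $X_j$ to the vertex of $P_i$ in $D_j$, and continue it along $P_i$. Before $D_j$ the two paths lie in the disjoint sets $Y$ and $X_j$. From $D_j$ on they lie on different links. So they form a cross.
\end{enumerate}
The classes $D_j$ are pairwise distinct, for if $D_i=D_j$, then a path through $Y=X_i$ contradicts~\ref{it:swap}.

Next we find $\lambda$ indices $j$ and pairwise disjoint connected subgraphs $T_j\supseteq P_j$, each of which has exactly one vertex $y_j$ on the paths of $\cO$. Call $j$ \emph{blocked} if $D_j$ meets $\cO$. If there are $\lambda$ blocked indices, then for each of them choose a vertex $y_j\in D_j$ on $\cO$, and let $T_j$ be induced by $V(P_j)\cup X_j\cup\{y_j\}$.

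Otherwise, $J$ contains an interval of at least $6\lambda\geq2\lambda+4$ unblocked indices. For such an index $j$, the class $D_j$ meets another link. Since $X_j$ connects that link to $P_j$, by~\ref{it:jump} it is $P_{j-1}$ or $P_{j+1}$. Accordingly, $D_{j-1}<D_j$ or $D_{j+1}<D_j$. Thus on this interval the sequence $(D_j)$ has no interior local minimum, so it is monotone on at least half of the interval. By symmetry, we may assume that there are $\lambda$ consecutive unblocked indices $j$ with
\[ D_{j-1}<D_j<D_{j+1}. \]
Fix such a $j$; then $D_j$ meets $P_{j-1}$. Take the sequence of classes visited by $P_{j-1}$ up to $D_j$, and lift it to a path ending in $x_j$. The lift starts in the same singleton as $P_{j-1}$. Follow it backwards from $x_j$ to the first further vertex $y_j$ that lies on a link or on $\cO$, and call this subpath $B_j$.

The class of $y_j$ meets $P_{j-1}$ and comes before both $D_j$ and $D_{j+1}$, so $y_j$ lies on neither $P_j$ nor $P_{j+1}$. It does not lie on $P_{j-1}$ by~\ref{it:swap}, and it lies on no other link by~\ref{it:jump}. Hence $y_j$ lies on $\cO$, and in particular $y_j\notin X_{j-1}$. So $B_j-x_j$ lies in classes $D$ with $D_{j-1}\leq D<D_j$. These ranges are disjoint for different $j$, and we can take $T_j=P_j\cup B_j$.

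In both cases, some path $O\in\cO$ contains $9r^2$ of the vertices $y_j$. By the Erd\H{o}s--Szekeres theorem, $3r$ of them appear along $O$ in the order of their indices. Split these indices into $r$ consecutive triples. For a triple $i<l<j$, the union of $T_i$, $T_j$, and the subpath of $O$ between $y_i$ and $y_j$ contains a path from the start of $P_i$ to the end of $P_j$. This path forms a cross with $P_l$. We obtain a sequence of $r$ crosses, contradicting Lemma~\ref{lem:crosses}.
\cqed\end{proof}

Split the indices into consecutive intervals $J_1,\ldots,J_r$ with $|J_i|=n_i$. For $i=1,\ldots,r$ in turn, apply Claim~\ref{cl:one-cross} to $J_i$, where $\cO$ consists of the paths of the $i-1$ crosses found so far and the links indexed by $J_{i+1}\cup\cdots\cup J_r$. This gives a sequence of $r$ crosses, contradicting Lemma~\ref{lem:crosses}.
\end{proof}

\section{Large classes}\label{sec:classes}

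We can now fix the parameters. With $m$ from Lemma~\ref{lem:collisions}, let
\[ \fun{chain}(H)=2,\qquad \fun{cut}(H)=256m^2,\qquad \fun{step}(x)=(x+1)^2+p(x,\omega(x)). \]
Let $((q_i,k_i))_{i=0}^2$ be the given chain, and put $N=q_1+k_1$. Then
\begin{equation}\label{eq:parameters}
k_1\geq q_0k_0,\qquad N>\max(q_0,q_1),\qquad N\geq(k_0+1)(r+1),\qquad k_2\geq p(h,\omega(N)).
\end{equation}
Call an equitable partition of $G$ \emph{anchored} if $G$ has a model $\Gamma$ of the $N\times N$ grid all of whose vertices are singletons. The purpose of this section is to prove the following.

\begin{lemma}\label{lem:small}
Every class of an anchored partition has at most $q_0$ vertices.
\end{lemma}
\begin{proof}
Suppose that a class $C$ has more than $q_0$ vertices. We shall construct links that contradict Lemma~\ref{lem:collisions}.

Choose one vertex in each column of $\Gamma$. By $(q_0,k_0)$-unbreakability, there are $k_0$ disjoint paths from $C$ to these vertices. Lemma~\ref{lem:attach} gives a frame $\Phi$ consisting of singletons, and $64m^2$ disjoint paths in $G-\Phi$ between $C$ and singletons adjacent to distinct ports. Call these singletons \emph{sources}. Follow each path from its source to its first vertex in $C$, project it to $Q$, and straighten the resulting family. We get a feasible ordered family $\cW$ of $64m^2$ paths from the sources to $C$. By feasibility no step enters a source, so we may put the sources first in the order.

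Let $s=2m$, and let $D$ be the first class that lies on at least $s$ paths of $\cW$; possibly $D=C$. Call the classes before $D$ \emph{early}, and let $\cW_0\subseteq\cW$ consist of $s$ paths through $D$. There are at least $2s^2$ other paths, and each early class lies on fewer than $s$ of them. Send $1/s$ units of flow along each of these paths. By the integrality of flows, there is a family $\cV$ of $2s$ paths from sources to $C$, using only steps of $\cW$, that visits each early class at most once and every other class at most as often as $\cW\setminus\cW_0$ does.

A \emph{funnel} is a feasible family of $s$ paths from distinct sources to $D$ that uses only steps of $\cW$. The prefixes of the paths of $\cW_0$ form a funnel. Choose a funnel $\cU$ that takes the fewest steps, counted with multiplicity, that are not steps of $\cV$.

\begin{claim}\label{cl:funnel}
At most $s$ paths of $\cV$ share an early class with $\cU$.
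\end{claim}
\begin{proof}
Suppose that $P\in\cV$ shares an early class with $\cU$, but its source is not a source of $\cU$. Let $E$ be the first class of $P$ that lies on some $U\in\cU$. Then $E$ is early and is not a source. The step by which $U$ enters $E$ is not a step of $\cV$, because $P$ is the only path of $\cV$ through $E$, and $\cU$ avoids the preceding class of $P$. Replacing the prefix of $U$ up to $E$ by that of $P$ gives a better funnel, a contradiction. So every path of $\cV$ that shares an early class with $\cU$ starts in one of the $s$ sources of $\cU$.
\cqed\end{proof}

Let $\cL\subseteq\cV$ consist of $s$ paths that share no early class with $\cU$. Extend the paths of $\cU$ from $D$ to $C$ by the suffixes of the paths of $\cW_0$. Then $\cU\cup\cL$ is feasible: no early class is used by both families, and every other class is visited at most as often as by $\cW$.

Sort the $2s$ sources of $\cU\cup\cL$ by their ports, and cut $\Phi$ into two frames after the $s$-th of these ports. At least $m$ sources of $\cU$ belong to one frame, and at least $m$ sources of $\cL$ belong to the other. Pair up $m$ such sources of each kind. For each pair, follow the path of $\cU$ to $C$ and return along the path of $\cL$. This gives a feasible family of $m$ walks.

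The set of early classes visited by $\cU$ contains the first classes of these walks and none of their last classes. Every step that leaves this set enters $D$. Straighten the family and apply Lemma~\ref{lem:lift}. We obtain $m$ disjoint links between the two frames, with distinct ports and starting in singletons. They increase along a common order of the classes, and all of them meet $D$. This contradicts Lemma~\ref{lem:collisions}.
\end{proof}

\section{Large grids}\label{sec:grids}

Now that the classes are small, connectivity passes from $G$ to $Q$. We use this to exclude a large grid among the non-singleton classes. The first lemma turns such classes into crosses. It holds for every equitable partition.

\begin{lemma}\label{lem:bridges}
Let $\Phi,\Psi$ be disjoint frames in $Q$ such that $G[\widehat B]$ is connected for each of their branch sets $B$. Let $a_1,\ldots,a_{2r}$ and $b_1,\ldots,b_{2r}$ be distinct ports of $\Phi$ and $\Psi$, respectively, listed in order. Then there are no disjoint connected sets $X_1,\ldots,X_r\subseteq V(Q^\circ)$, avoiding the frames, such that each $X_i$ is adjacent to $a_{2i-1}$, $a_{2i}$, $b_{2i-1}$, and $b_{2i}$.
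\end{lemma}
\begin{proof}
Suppose there are such sets. The sets $\widehat B$ form two frames in $G$. In a spanning tree of $Q[X_i]$, take a path from a neighbor of $a_{2i-1}$ to a neighbor of $b_{2i}$, and a path from a neighbor of $a_{2i}$ to a neighbor of $b_{2i-1}$. Their intersection is empty or a path. In the latter case, two copies of that path form a feasible family, so it has two disjoint lifts by Lemma~\ref{lem:lift}. Outside their intersection the two paths use different classes. Hence in both cases they have disjoint lifts, which form a cross within $\widehat{X_i}$. These $r$ crosses contradict Lemma~\ref{lem:crosses}.
\end{proof}

\begin{lemma}\label{lem:thin}
For every anchored partition, $\tw(Q^\circ)\leq\omega(N)$.
\end{lemma}
\begin{proof}
Otherwise $Q^\circ$ has a model $\Gamma'$ of the $N\times N$ grid. Since $\Gamma$ consists of singletons, it is a grid model in $Q$ disjoint from $\Gamma'$. Choose one class in each column of $\Gamma$ and of $\Gamma'$. The two resulting sets are joined by $k_0$ disjoint paths in $Q$. Indeed, by Lemma~\ref{lem:small}, a separation of $Q$ of order less than $k_0$ between them would give a separation of $G$ of order at most $q_0k_0\leq k_1$ with at least $N>q_1$ vertices on each side.

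Apply Lemma~\ref{lem:attach} to $\Gamma$ in $Q$. We get a frame $\Phi$ of singletons and $k_0/4$ disjoint paths in $Q-\Phi$ between distinct columns of $\Gamma'$ and singletons adjacent to distinct ports. Apply the lemma again, to $\Gamma'$ in $Q-\Phi$, with these singletons as $T$. We get a frame $\Phi'$ in $Q^\circ$ and $k_0/16\geq(4r)^2$ disjoint links between $\Phi$ and $\Phi'$ with distinct ports. By the Erd\H{o}s--Szekeres theorem, after possibly reversing the ports of $\Phi'$, there are links $P_1,\ldots,P_{4r}$, each preceding the next.

Add each $P_j$ to its port in $\Phi$. Every branch set of $\Phi$ is still connected in $Q$ and contains a singleton, so its union is connected in $G$ by Lemma~\ref{lem:connected}. Cut $\Phi$ after the port of $P_{2r}$, and reverse the ports of the second part.

For $i=1,\ldots,r$, consider the four columns of $\Phi'$ that contain the ports of $P_{2i-1}$, $P_{2i}$, $P_{4r+1-2i}$, and $P_{4r+2-2i}$. Let $X_i$ consist of the first $r+1-i$ branch sets of these columns, together with the part of row $r+1-i$ between them. These nested sets are disjoint and connected, and they contradict Lemma~\ref{lem:bridges}.
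\end{proof}

\section{Seeds}\label{sec:seeds}

It remains to find anchored partitions in an invariant way. A \emph{$b$-seed} is a tuple of at most $b$ distinct vertices, each of degree at most $b$ in $G$, that induce a connected graph with an $N\times N$ grid minor.

\begin{lemma}\label{lem:seed}
From $H$ and the chain one can compute a number $b$ such that $G$ has a $b$-seed or $\tw(G)\leq b$.
\end{lemma}
\begin{proof}
Let $p=p(h,\omega(N))$ and $\varepsilon=1/(2p(q_2+1))$. Take $b$ and $R$ from Theorem~\ref{thm:separator}, increasing $b$ so that $b\geq\omega(N)+p+q_2$. Suppose there is no $b$-seed. Then no component of $G-R$ has an $N\times N$ grid minor, so $\tw(G-R)\leq\omega(N)$. We are done if $R$ is empty. Otherwise, let $Y_0,\ldots,Y_\ell$ be given by Theorem~\ref{thm:protrusion}.

If $|Y_i|\leq q_2$ for all $i\geq1$, then $n\leq p|R|(q_2+1)\leq n/2$, which is impossible. So $|Y_i|>q_2$ for some $i\geq1$. By~\eqref{eq:parameters}, the set $Y_i$ has at most $k_2$ neighbors, so unbreakability gives $|V(G)\setminus Y_i|\leq q_2$. Hence $\tw(G)\leq p+q_2\leq b$.
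\end{proof}

We fix this $b$ and speak simply of \emph{seeds}. In the subgraph induced by the vertices of degree at most $b$, every entry of a seed is within distance $b$ of the first entry. So the seeds can be enumerated by brute force, and their number is at most $n$ times a computable function of $b$.

\section{Wrap-up}\label{sec:wrap}

We now prove Theorem~\ref{thm:main}. In this section, \emph{bounded} means bounded by a computable function of $H$ and $\bar q$. If there is no seed, we output $\Vtw=V(G)$, $\Vg=\emptyset$, and the family consisting of the empty labeling. This is correct by Lemma~\ref{lem:seed}. Assume from now on that seeds exist.

\paragraph{The algorithm.}
Define the \emph{weight} of a vertex as the fraction of seeds that contain it. The weight of a set of classes is the sum of the weights of their vertices. The total weight is at most $b$.

For every seed $\sigma$, compute $\cP_\sigma$, and let $Q_\sigma$ be its quotient. This partition is anchored, so $\tw(Q^\circ_\sigma)\leq\omega(N)$ by Lemma~\ref{lem:thin}. Compute a rooted tree decomposition of $Q^\circ_\sigma$ of width at most $\omega(N)$~\cite{Bodlaender}. As long as possible, take a deepest node such that the remaining classes in the bags of its subtree have weight at least $1/q_0$, mark the classes in its bag, and discard all classes in the subtree. There are at most $bq_0$ rounds. Hence the set $Z_\sigma$ of marked classes has bounded size, and every component of $Q^\circ_\sigma-Z_\sigma$ has weight less than $1/q_0$. We carry out this computation deterministically on the weighted graph $Q^\circ_\sigma$, numbered by color refinement. Thus $Z_\sigma$ is an invariant of the pair $(G,\sigma)$.

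An \emph{extended seed} is a seed $\sigma$ followed by the vertices of $\widehat{Z_\sigma}$ in any order. By Lemma~\ref{lem:small}, each seed has a bounded number of extensions. We output
\[ \Vg=\{v : v\text{ is a singleton of }\cP_\tau\text{ for every extended seed }\tau\},\qquad \Vtw=V(G)\setminus\Vg. \]
Every extended seed $\tau$ contributes one labeling to $\Fg$, namely the one that lists $\Vg$ according to the numbering of the classes of $\cP_\tau$.

The output is isomorphism-invariant by construction. The family $\Fg$ is nonempty and has size at most $n$ times a bounded factor. The running time is a fixed polynomial in $n$ times a bounded factor. It remains to bound the treewidth of $G[\Vtw]$.

\paragraph{The treewidth bound.}
For an extended seed $\tau$, write $G^\circ_\tau$ and $Q^\circ_\tau$ for the non-singleton parts of $G$ and of the quotient with respect to $\cP_\tau$. If $\tau$ extends $\sigma$, then $\cP_\tau$ refines $\cP_\sigma$ and splits $Z_\sigma$ into singletons. So every component of $Q^\circ_\tau$ has weight less than $1/q_0$. Moreover, $\cP_\tau$ is anchored, so Lemmas~\ref{lem:small} and~\ref{lem:thin} and inequality~\eqref{eq:tw} give
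\[ \tw(G^\circ_\tau)\leq w,\qquad\text{where } w=q_0(\omega(N)+1). \]
Let $\cP$ be the join of all the partitions $\cP_\tau$. It is equitable, and its singletons are exactly the vertices of $\Vg$. From now on $Q$, $Q^\circ$, and $G^\circ$ refer to $\cP$, so that $G^\circ=G[\Vtw]$.

\begin{claim}\label{cl:join-small}
Every class of $\cP$ has at most $q_0$ vertices.
\end{claim}
\begin{proof}
Otherwise there is a tree on $q_0+1$ vertices of $G$ such that the two ends of each of its edges $e$ lie in one class of some $\cP_{\tau(e)}$. Let $K_e$ be the component of $Q^\circ_{\tau(e)}$ that contains this class. The weights of the $q_0$ components $K_e$ sum to less than $1$, so some seed $\sigma$ avoids all the sets $\widehat{K_e}$.

Keep the classes of $K_e$, and make every other vertex a singleton. This partition is equitable, because all neighbors of $\widehat{K_e}$ are singletons of $\cP_{\tau(e)}$. The entries of $\sigma$ are singletons in it, so it refines $\cP_\sigma$. Thus the ends of every edge $e$ lie in one class of $\cP_\sigma$. Hence so do all $q_0+1$ vertices of the tree, contradicting Lemma~\ref{lem:small}.
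\cqed\end{proof}

\begin{claim}\label{cl:join-connected}
If $X$ is connected in $Q$ and $Q[X]$ has a $(w+2)\times(w+2)$ grid minor, then $G[\widehat X]$ is connected.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:tw-lifts}, some component $K$ of $G[\widehat X]$ has treewidth more than $w$. Let $\tau$ be any extended seed. Since $\tw(G^\circ_\tau)\leq w$, the component $K$ contains a singleton of $\cP_\tau$. The set $\widehat X$ is a union of classes of $\cP_\tau$. Among these classes, consider the component of the quotient that contains the singleton. By Lemma~\ref{lem:connected} its union is connected, so it equals $V(K)$. Thus $V(K)$ is a union of classes of every $\cP_\tau$, and hence of classes of $\cP$. It also meets every class of $X$, again by Lemma~\ref{lem:connected}. So $V(K)=\widehat X$.
\cqed\end{proof}

Let $M=(2r+1)(w+2)$, and suppose that $Q^\circ$ has an $M\times M$ grid minor. Merge its branch sets in blocks of size $(w+2)\times(w+2)$. This gives a model of the $(2r+1)\times(2r+1)$ grid in $Q^\circ$, and by Claim~\ref{cl:join-connected} the union of each of its branch sets is connected in $G$. The first $r$ rows and the last $r$ rows form two frames, with ports facing the middle row. For $i=1,\ldots,r$, let $X_i$ be the union of the branch sets in positions $2i-1$ and $2i$ of the middle row. These sets contradict Lemma~\ref{lem:bridges}.

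Therefore $\tw(Q^\circ)\leq\omega(M)$. By Claim~\ref{cl:join-small} and~\eqref{eq:tw},
\[ \tw(G[\Vtw])\leq q_0(\omega(M)+1), \]
which is bounded. Theorem~\ref{thm:main} follows.\qed

\begin{thebibliography}{99}\small

\bibitem{AST} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.

\bibitem{Babai} L.~Babai. Graph isomorphism in quasipolynomial time. In \emph{STOC 2016}, 684--697.

\bibitem{BBG} C.~Berkholz, P.~Bonsma, and M.~Grohe. Tight lower and upper bounds for the complexity of canonical colour refinement. \emph{Theory Comput. Syst.} 60 (2017), 581--614.

\bibitem{Bodlaender} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25 (1996), 1305--1317.

\bibitem{GNW} M.~Grohe, D.~Neuen, and D.~Wiebking. Isomorphism testing for graphs excluding small minors. \emph{SIAM J. Comput.} 52 (2023). arXiv:2004.07671.

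\bibitem{KTW} K.~Kawarabayashi, R.~Thomas, and P.~Wollan. A new proof of the flat wall theorem. \emph{J. Combin. Theory Ser. B} 129 (2018). arXiv:1207.6927.

\bibitem{KPS} S.~Kiefer, I.~Ponomarenko, and P.~Schweitzer. The Weisfeiler--Leman dimension of planar graphs is at most 3. \emph{J. ACM} 66 (2019), article 44.

\bibitem{Kim} E.~J. Kim, A.~Langer, C.~Paul, F.~Reidl, P.~Rossmanith, I.~Sau, and S.~Sikdar. Linear kernels and single-exponential algorithms via protrusion decompositions. \emph{ACM Trans. Algorithms} 12 (2016), article 21. arXiv:1207.0835.

\bibitem{LPPS-main} D.~Lokshtanov, Ma.~Pilipczuk, Mi.~Pilipczuk, and S.~Saurabh. Fixed-parameter tractability of Graph Isomorphism in graphs with an excluded minor. In \emph{STOC 2022}. arXiv:2210.14638.

\bibitem{LPPS} D.~Lokshtanov, Ma.~Pilipczuk, Mi.~Pilipczuk, and S.~Saurabh. Highly unbreakable graph with a fixed excluded minor are almost rigid. arXiv:2210.14629, 2022.

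\bibitem{Mader} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{MSW} D.~Marx, P.~Seymour, and P.~Wollan. Rooted grid minors. \emph{J. Combin. Theory Ser. B} 122 (2017). arXiv:1307.8138.

\bibitem{Neuen} D.~Neuen. Isomorphism testing parameterized by genus and beyond. \emph{SIAM J. Discrete Math.} 38 (2024). arXiv:2106.14869.

\bibitem{Ponomarenko} I.~N. Ponomarenko. The isomorphism problem for classes of graphs closed under contraction. \emph{J. Soviet Math.} 55 (1991), 1621--1643.

\bibitem{Pym} J.~S. Pym. The linking of sets in graphs. \emph{J. London Math. Soc.} 44 (1969), 542--550.

\bibitem{GM5} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

\bibitem{GM13} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63 (1995), 65--110.

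\bibitem{GM16} N.~Robertson and P.~D. Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89 (2003), 43--76.

\bibitem{Schlichting} G.~Schlichting. Operationen mit periodischen Stabilisatoren. \emph{Arch. Math.} 34 (1980), 97--99.

\end{thebibliography}

\end{document}
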